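# A short proof that bounded derived categories of module-finite algebras are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elagin, Lunts and Schnürer proved that $\mathsf D^b(\operatorname{mod}A)$ is smooth when $A$ is finite over its centre and the centre is a finitely generated algebra over a perfect field. We give a short proof. One induction on two-sided ideals replaces the geometric part of their argument, and no generator of the derived category has to be constructed. We also obtain their theorem on finite-dimensional algebras over arbitrary fields, and their general smoothness criterion without its assumption that a generator exists.

## 1. Introduction

Let $k$ be a field and write $\otimes=\otimes_k$ and $A^e=A\otimes A^{\mathrm{op}}$. Modules, noetherianity and global dimension are taken on the right. Ideals are two-sided. For noetherian $A$, we regard $\mathsf D^b(\operatorname{mod}A)$ as the subcategory of $\mathsf D(A)$ of complexes with bounded, finitely generated cohomology. We write $\operatorname{thick}$ for closure under isomorphisms, shifts, cones and direct summands.

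A dg category $\mathcal E$ is *smooth* if its diagonal bimodule $(M,N)\mapsto\mathcal E(M,N)$ lies in the thick subcategory of $\mathsf D(\mathcal E^e)$ generated by the representable bimodules
$$h_{U,V}(M,N)=\mathcal E(M,U)\otimes\mathcal E(V,N)\qquad(U,V\in\mathcal E).$$
As in [ELS], a triangulated subcategory of $\mathsf D(A)$ is *smooth* if the dg category of its h-projective objects is smooth. We treat dg categories as small, enlarging the universe if necessary.

### Known results

Lunts [Lu] proved that $\mathsf D^b(\operatorname{coh}X)$ is smooth for a separated scheme $X$ of finite type over a perfect field; see also [LS]. Elagin, Lunts and Schnürer extracted a general criterion from his method [ELS, Theorem 2.15]. They deduced that $\mathsf D^b(\operatorname{mod}A)$ is smooth in two cases:

- $A$ is finite-dimensional and $A/\operatorname{rad}A$ is separable. This is their Theorem A, which answers a question of Iyama.
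- $k$ is perfect, $A$ is finite over its centre, and the centre is a finitely generated $k$-algebra. This is their Theorem B.

Over perfect fields, Theorem A has since been extended to proper connective dg algebras [KS, Proposition 6.9]. Related resolutions of Auslander type are constructed in [Or] and [Ha]. These results do not cover Theorem B, for which I know of no proof other than the original one.

### What is proved here

**Theorem 1.** *Let $A$ be a $k$-algebra satisfying one of the following conditions.*

1. *$A$ is finite-dimensional and $A/\operatorname{rad}A$ is separable over $k$.*
2. *$k$ is perfect, and $A$ is a finite module over a central subalgebra that is essentially of finite type over $k$.*

*Then $\mathsf D^b(\operatorname{mod}A)$ is smooth. More precisely, every full dg category $\mathcal E$ of h-projective complexes with $\operatorname{thick}(\mathcal E)=\mathsf D^b(\operatorname{mod}A)$ is smooth.*

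This contains Theorems A and B of [ELS]. Taking $\mathcal E$ to have one object shows that the dg endomorphism algebra of any h-projective classical generator is smooth.

For the criterion, let $A$ be any $k$-algebra or small $k$-linear category. Let $\mathsf D_{\mathrm{coh}}(A)$ be the thick subcategory generated by the bounded above complexes of finitely generated projectives that have bounded cohomology. Given $\omega\in\mathsf D(A^e)$, put
$$M^\vee=\mathbf R\mathrm{Hom}_A(M,\omega),\qquad L^\vee=\mathbf R\mathrm{Hom}_{A^{\mathrm{op}}}(L,\omega)$$
for $M\in\mathsf D(A)$ and $L\in\mathsf D(A^{\mathrm{op}})$.

**Theorem 2.** *Let $\mathcal E$ be a full dg category of h-projective complexes of $A$-modules. Suppose that:*

- *(a) for each $M\in\mathcal E$, we have $M\in\mathsf D_{\mathrm{coh}}(A)$ and $M^\vee\in\mathsf D_{\mathrm{coh}}(A^{\mathrm{op}})$, and the biduality map $M\to M^{\vee\vee}$ is invertible;*
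- *(b) $\omega\in\operatorname{thick}\{U\otimes V^\vee: U,V\in\mathcal E\}$.*

*Then $\mathcal E$ is smooth.*

This contains [ELS, Theorem 2.15]. There, $\mathcal E$ consists of the h-projective objects of a triangulated subcategory satisfying biduality and (b). That subcategory is also assumed to have a classical generator $E$ with $E$ and $E^\vee$ bounded and pseudo-coherent, which gives the rest of (a).

### What is new

The contribution is the proof. The main work in Theorem B is to verify (b). In [ELS, §4] this requires:

- sheaves of algebras and a Verdier localization theorem for their derived categories;
- a generic Azumaya structure theorem, based on generic freeness and openness of regular loci;
- a theorem on regularity of tensor products;
- the construction of generators by gluing, followed by two more noetherian inductions for their external products.

None of this is used here. It is replaced by Proposition 3 and Lemma 4. The point is that one need only treat one bimodule at a time. So nothing has to be spread out from the generic point to an open set, and it suffices to clear the denominators of a single basis.

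Theorem 2 makes this possible by removing the need for a generator. Its proof follows the duality idea of [Lu] and [ELS], but it only evaluates one exact functor on two kinds of object. It needs neither Morita invariance of smoothness nor an equivalence with a category of perfect bimodules. Finally, we dualize over a localized polynomial ring, so the existence theorem for dualizing complexes is not needed either.

The induction in Proposition 3 is modelled on dévissage arguments in commutative algebra, due to Schoutens [Sc] and to Iyengar and Takahashi [IT]. In particular, the use of a module together with its syzygy should be compared with [IT, §2]. We do not reprove the auxiliary Theorems C and D of [ELS] on general schemes.

### Standard facts used

Besides basic homological algebra, including h-projective and h-injective resolutions, Theorems 1 and 2 use only the following facts.

- **(F1)** If $R$ is a semisimple ring, then $R[t_1,\dots,t_d]$ has global dimension at most $d$ (Hilbert's syzygy theorem [We, §4.3]). The same holds for its central localizations, as one sees by localizing projective resolutions.
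- **(F2)** A finitely generated field extension of a perfect field $k$ is finite and separable over a purely transcendental extension $k(t_1,\dots,t_d)$ [Ma, §26].
- **(F3)** A finite-dimensional prime algebra $Q$ over a field $F$ is simple. If its centre is separable over $F$, then the multiplication $Q\otimes_FQ\to Q$ has a $Q$-bimodule section [We, §9.2].

## 2. External tensor products generate

Recall that a nonzero ring $R$ is *prime* if every product of two nonzero ideals is nonzero. Its nonzero central elements are then non-zero-divisors. Let $Q(R)\supseteq R$ be the ring obtained by inverting them.

**Proposition 3.** *Let $A$, $B$ and $C=A\otimes B$ be noetherian $k$-algebras. Suppose that $Q(\bar A)\otimes Q(\bar B)$ has finite global dimension for all prime quotient rings $\bar A$ of $A$ and $\bar B$ of $B$. Then*
$$\mathsf D^b(\operatorname{mod}C)=\operatorname{thick}\{M\otimes L: M\in\operatorname{mod}A,\ L\in\operatorname{mod}B\}.$$

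*Proof.* Call the right side $\mathcal S$. It contains $C$, and we must show that it contains every $X\in\operatorname{mod}C$. We may assume $A,B\neq0$. The hypotheses pass to quotients. By noetherian induction on pairs of ideals, we may therefore assume the result for $(A/I,B)$ and $(A,B/J)$ whenever $I$ and $J$ are nonzero ideals.

Call the corresponding ideals $I\otimes B$ and $A\otimes J$ of $C$ *basic*. By restriction of scalars, $\mathcal S$ contains every finitely generated module killed by a basic ideal. The exact sequence $0\to X\mathfrak a\to X\to X/X\mathfrak a\to0$ then gives:

> $(*)$ If $X\in\operatorname{mod}C$ is killed by a product $\mathfrak a\mathfrak b$ of two basic ideals, then $X\in\mathcal S$.

If $A$ or $B$ is not prime, some such product is zero, and we are done. So let both be prime, and put
$$T=\{a\otimes b: 0\ne a\in Z(A),\ 0\neq b\in Z(B)\}.$$
This is a central multiplicative subset of $C$. The localization $C_T=Q(A)\otimes Q(B)$ has finite global dimension, say $d$.

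A finitely generated $C$-module $W$ with $W_T=0$ is killed by a single element $a\otimes b\in T$, hence by $(aA\otimes B)(A\otimes bB)$. By $(*)$, every such $W$ lies in $\mathcal S$.

Now let $X\in\operatorname{mod}C$, and let $Y$ be its $d$-th syzygy in a resolution by finitely generated free modules. Since $C\in\mathcal S$, it suffices to show $Y\in\mathcal S$. Choose an exact sequence
$$0\to Y'\to C^r\to Y\to0.$$
Since $Y_T$ is projective, $(Y\oplus Y')_T\cong C_T^r$. Clearing denominators in a basis gives a map
$$\varphi\colon C^r\to Y\oplus Y'$$
such that $\varphi_T$ is bijective. By the previous paragraph, the kernel and cokernel of $\varphi$ lie in $\mathcal S$. Hence $Y\oplus Y'\in\mathcal S$, and so $Y\in\mathcal S$. ∎

The hypothesis on global dimension will come from the following standard lemma.

**Lemma 4.** *Let $Q$ be a finite-dimensional simple algebra over $F=k(t_1,\dots,t_d)$ whose centre is separable over $F$. Let $Q'$ be a semisimple $k$-algebra. Then $\Lambda=Q\otimes Q'$ has global dimension at most $d$.*

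*Proof.* The ring $\Gamma=F\otimes Q'$ is a central localization of $Q'[t_1,\dots,t_d]$, so it has global dimension at most $d$ by (F1). The ring $\Lambda=Q\otimes_F\Gamma$ is free over $\Gamma$. Hence, for any $\Lambda$-module $X$, the $\Lambda$-module
$$X\otimes_\Gamma\Lambda=X\otimes_FQ$$
has projective dimension at most $d$.

Let $\sum u_i\otimes v_i\in Q\otimes_FQ$ be the image of $1$ under the section in (F3). Then $x\mapsto\sum xu_i\otimes v_i$ commutes with the actions of $Q$ and $Q'$, and it splits the multiplication map $X\otimes_FQ\to X$. So $X$ is a direct summand of $X\otimes_FQ$. ∎

## 3. Proof of Theorem 2

We use the Koszul sign rule, and write $\operatorname{Ext}_A^*(M,N)=\bigoplus_n\operatorname{Hom}_{\mathsf D(A)}(M,N[n])$. If $A$ is a category, "free of rank one" means "representable".

**The Künneth formula.** For $M,U\in\mathsf D_{\mathrm{coh}}(A)$ and $L,W\in\mathsf D_{\mathrm{coh}}(A^{\mathrm{op}})$, the tensor product of morphisms gives an isomorphism
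$$\operatorname{Ext}^*_A(M,U)\otimes\operatorname{Ext}^*_{A^{\mathrm{op}}}(L,W)\xrightarrow{\ \sim\ }\operatorname{Ext}^*_{A^e}(M\otimes L,U\otimes W).\tag{1}$$

Indeed, both sides are cohomological in each variable. So we may assume that $M,L$ are bounded above complexes of finitely generated projectives and, after truncating, that $U,W$ are bounded complexes. Then
$$\operatorname{Hom}_A(M,U)\otimes\operatorname{Hom}_{A^{\mathrm{op}}}(L,W)\to\operatorname{Hom}_{A^e}(M\otimes L,U\otimes W)$$
is an isomorphism of complexes. In degree $n$, both sides are the sum of the spaces $\operatorname{Hom}_A(M^i,U^p)\otimes\operatorname{Hom}_{A^{\mathrm{op}}}(L^j,W^q)$ with $p+q-i-j=n$, and only finitely many of these are nonzero. Taking cohomology gives (1).

**The functor.** Represent $\omega$ by an h-injective complex of $A^e$-modules. For all complexes $M$ over $A$ and $L$ over $A^{\mathrm{op}}$, adjunction gives
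$$\operatorname{Hom}_A(M,\operatorname{Hom}_{A^{\mathrm{op}}}(L,\omega))\cong\operatorname{Hom}_{A^e}(M\otimes L,\omega)\cong\operatorname{Hom}_{A^{\mathrm{op}}}(L,\operatorname{Hom}_A(M,\omega)).\tag{2}$$
The middle term is acyclic if $M$ or $L$ is. Hence $\operatorname{Hom}_A(M,\omega)$ and $\operatorname{Hom}_{A^{\mathrm{op}}}(L,\omega)$ are always h-injective. Taking $M$ and $L$ free of rank one shows that $\omega$ is h-injective on each side. We may therefore use these two Hom complexes as $M^\vee$ and $L^\vee$, so that both dualities are dg functors.

For an h-injective complex $X$ of $A^e$-modules, define an $\mathcal E$-bimodule by
$$\Phi X(M,N)=\operatorname{Hom}_{A^e}(M\otimes N^\vee,X).$$
This is a dg functor of $X$. Using h-injective resolutions, it induces an exact functor $\Phi\colon\mathsf D(A^e)\to\mathsf D(\mathcal E^e)$.

**Step 1: $\Phi\omega$ is the diagonal bimodule.** Composition with the natural map $N\to N^{\vee\vee}$ gives a morphism of bimodules
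$$\mathcal E(M,N)\to\operatorname{Hom}_A(M,N^{\vee\vee})\cong\Phi\omega(M,N).$$
It is a quasi-isomorphism by (a), because $M$ is h-projective.

The second isomorphism in (2) identifies this morphism with the map $g\mapsto g^\vee$ into $\operatorname{Hom}_{A^{\mathrm{op}}}(N^\vee,M^\vee)$. Since $M^\vee$ is h-injective, we also obtain
$$(-)^\vee\colon\operatorname{Ext}_A^*(M,N)\xrightarrow{\ \sim\ }\operatorname{Ext}^*_{A^{\mathrm{op}}}(N^\vee,M^\vee)\qquad(M,N\in\mathcal E).\tag{3}$$

**Step 2: $\Phi(U\otimes V^\vee)\cong h_{U,V}$ for $U,V\in\mathcal E$.** Let $\iota\colon U\otimes V^\vee\to X$ be an h-injective resolution. Consider the morphism of bimodules
$$\mathcal E(M,U)\otimes\mathcal E(V,N)\to\Phi X(M,N),\qquad f\otimes g\mapsto\iota\circ(f\otimes g^\vee).$$
On cohomology it is the composite
$$\begin{aligned}\operatorname{Ext}_A^*(M,U)\otimes\operatorname{Ext}_A^*(V,N)&\to\operatorname{Ext}_A^*(M,U)\otimes\operatorname{Ext}_{A^{\mathrm{op}}}^*(N^\vee,V^\vee)\\&\to\operatorname{Ext}_{A^e}^*(M\otimes N^\vee,U\otimes V^\vee).\end{aligned}$$
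The first map is bijective by (3). The second is bijective by (1) and (a).

Applying $\Phi$ to (b) now shows that the diagonal bimodule lies in $\operatorname{thick}\{h_{U,V}\}$. ∎

## 4. Proof of Theorem 1

In both cases there is a localization $S$ of a polynomial ring $k[x_1,\dots,x_n]$ and a $k$-algebra map $S\to Z(A)$ that makes $A$ a finite $S$-module. In case 1, take $S=k$. The algebra $A^e$ is finite over $S\otimes S$, which is again a localized polynomial ring. So $A$, $A^{\mathrm{op}}$ and $A^e$ are noetherian.

**Generation.** Let $R$ be a prime quotient of $A$ or of $A^{\mathrm{op}}$. Its centre is a domain and a finite $S$-module, so $K=\operatorname{Frac}Z(R)$ is a finitely generated field extension of $k$. The algebra $Q(R)=R\otimes_{Z(R)}K$ is finite-dimensional over $K$. Clearing denominators shows that it is prime, hence simple, and that its centre is $K$.

In case 2, $K$ is finite and separable over some $k(t_1,\dots,t_d)$ by (F2). In case 1 this holds with $d=0$, because $R$ or its opposite is a simple factor of the separable algebra $A/\operatorname{rad}A$. So Lemma 4 verifies the hypothesis of Proposition 3 for $B=A^{\mathrm{op}}$, and
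$$\mathsf D^b(\operatorname{mod}A^e)=\operatorname{thick}\{M\otimes L: M\in\operatorname{mod}A,\ L\in\operatorname{mod}A^{\mathrm{op}}\}.\tag{4}$$

**Condition (a).** Let $I$ be an injective resolution of the $S$-module $S$, and let $\omega=\operatorname{Hom}_S(A,I)$, a complex of $A$-bimodules. Evaluation at $1\in A$ gives isomorphisms
$$\operatorname{Hom}_A(M,\omega)\cong\operatorname{Hom}_S(M,I),\qquad\operatorname{Hom}_{A^{\mathrm{op}}}(L,\omega)\cong\operatorname{Hom}_S(L,I).$$
These functors preserve quasi-isomorphisms. Thus, on underlying complexes of $S$-modules, both dualities are $\mathbf R\mathrm{Hom}_S(-,S)$, with the usual biduality map.

By (F1), every object of $\mathsf D^b(\operatorname{mod}A)$ or $\mathsf D^b(\operatorname{mod}A^{\mathrm{op}})$ is perfect over $S$. Its dual is then perfect over $S$, and its biduality map is invertible. So the two functors $(-)^\vee$ are mutually inverse dualities between $\mathsf D^b(\operatorname{mod}A)$ and $\mathsf D^b(\operatorname{mod}A^{\mathrm{op}})$. By noetherianity, these categories are $\mathsf D_{\mathrm{coh}}(A)$ and $\mathsf D_{\mathrm{coh}}(A^{\mathrm{op}})$. This proves (a).

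**Condition (b).** As a complex of $A^{\mathrm{op}}$-modules, $\omega=A^\vee$ has bounded, finitely generated cohomology. Hence $\omega\in\mathsf D^b(\operatorname{mod}A^e)$. In (4), each $M$ lies in $\operatorname{thick}(\mathcal E)$, and by duality each $L$ lies in $\operatorname{thick}\{V^\vee:V\in\mathcal E\}$. Since $\otimes$ is exact in each variable, (b) follows.

By Theorem 2, $\mathcal E$ is smooth. ∎

## 5. Two by-products

Neither of the following observations is used above.

**A classical generator exists.** This was an input to the original proof, and it is now a consequence. In Theorem 1, let $\mathcal E$ consist of all h-projective objects of $\mathsf D^b(\operatorname{mod}A)$. The diagonal bimodule is built from finitely many $h_{U_i,V_i}$. Fixing its second argument $N$ shows that $\mathcal E(-,N)$ lies in the localizing subcategory of $\mathsf D(\mathcal E)$ generated by the $\mathcal E(-,U_i)$.

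A compact object of the localizing subcategory generated by a set of compact objects lies in the thick subcategory they generate [Ne, Lemma 2.2]. By the Yoneda lemma, $N\in\operatorname{thick}(\bigoplus_iU_i)$.

**Finiteness over the centre can be relaxed.** Let $k$ be perfect, and let $A$ be a finitely generated $k$-algebra satisfying a polynomial identity, with $A$, $A^{\mathrm{op}}$ and $A^e$ noetherian. Suppose that $A$ has a dualizing complex. By this we mean an $\omega\in\mathsf D(A^e)$ whose dualities exchange $\mathsf D^b(\operatorname{mod}A)$ and $\mathsf D^b(\operatorname{mod}A^{\mathrm{op}})$, with invertible biduality maps. *Then $\mathsf D^b(\operatorname{mod}A)$ is smooth.*

Only (4) needs checking. For a prime quotient $R$, Posner's theorem [MR, §13.6] says that $Q(R)$ is simple and finite-dimensional over its centre $K=\operatorname{Frac}Z(R)$. Choose a $K$-basis $e_1=1,e_2,\dots,e_m$ of $Q(R)$. Let $K_0\subseteq K$ be the field generated over $k$ by the structure constants and by the coordinates of finitely many algebra generators of $R$. Then $R\subseteq\bigoplus_iK_0e_i$, so $Z(R)\subseteq K_0$. Hence $K=K_0$ is finitely generated, and (F2), Lemma 4 and Proposition 3 give (4) as before.
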